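# Overcharging higher-dimensional de Sitter black holes with full backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Revelar and Vega found that a test charge can overcharge a nearly extremal black hole in any dimension $D>4$. Later work showed that backreaction removes the effect. We prove that with a positive cosmological constant, however small, overcharging occurs in the full nonlinear Einstein–Maxwell theory in every $D\ge7$. A weak pulse of radiation is sent towards an extremal or nearly extremal Reissner–Nordström–de Sitter black hole. After a finite time the mass measured at the cosmological horizon is below the extremal value, while all the charge is still inside the hole. No matter is used, and the pulses that fail lie in a proper linear subspace. The same holds in $D=6$ for an explicit range of sizes.

## I. Introduction

Weak cosmic censorship [1] is often tested by trying to give a black hole more charge than its mass can support. Wald [2] showed that a test particle cannot do this to an extremal hole. Hubeny [3] found that it can if the hole starts just short of extremality. Revelar and Vega [4] carried both statements to $D>4$. They found that the successful particles occupy a narrow window of parameters, which closes further as $D$ grows, and they asked what backreaction would do to it.

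For $\Lambda=0$, backreaction closes the window. In four dimensions this was seen in a self-force calculation [5] and derived at second order by Sorce and Wald [6]. Ge, Mo, Zhao and Zheng [7] extended that derivation to all $D$, and there are now versions valid to all orders [8, 9]. These perturbative arguments assume that the hole relaxes to another member of the known stationary family. Mass–charge inequalities give a nonperturbative obstruction as well; see [10] and the references there.

For $\Lambda>0$ the known results point mostly the same way. Test fields cannot destroy an extremal de Sitter black hole [11], and the thermodynamic argument still forbids overcharging [12]. A superextremal Reissner–Nordström–de Sitter (RNdS) geometry cannot contain the trapped surface left behind by the infall [13]. Lin and Ning [14] observed in $D=4$ that the second law for the sum of the two horizon areas leaves room for overcharging, but they did not construct a process that achieves it.

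There is, however, a reason to doubt the relaxation assumption. Kodama and Ishibashi [15] reduced the perturbations of RNdS to master equations and proved mode stability for $D=4,5$. Konoplya and Zhidenko [16] then found an instability numerically for $D\ge7$. Dias and Santos [17] traced it to the near-horizon Breitenlohner–Freedman bound and found numerically that it affects every extremal hole with $D\ge7$, and also occurs in $D=6$. Its evolution has been studied at large $D$ [18]. For other black objects, instability is known to be tied to initial data with a mass deficit [19], and that connection suggested the present work.

Here we turn the instability into an overcharging process. The hole is initially exactly RNdS, the radiation starts as close to the cosmological horizon as desired, and the spacetime solves the full field equations. To our knowledge this is the first proof that a perturbation sent in from outside can overcharge a black hole in pure Einstein–Maxwell theory. Unlike the process in [4], it includes all backreaction, works at exact extremality and needs no tuning. It does require $\Lambda>0$, and it uses radiation instead of a particle.

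Section II sets up the experiment. Section III states and proves the theorem, and Section IV discusses what it does and does not imply. We write $k=D-2$, use signature $(-,+,\dots,+)$, and take the field equations to be

$$G_{ab}+\Lambda g_{ab}=2F_{ac}F_b{}^c-\tfrac12g_{ab}F_{cd}F^{cd},\qquad \nabla^aF_{ab}=0,\qquad dF=0 .$$

## II. The Hubeny scenario

In retarded coordinates the RNdS solution is

$$g=-f\,du^2-2\,du\,dr+r^2\mathring\gamma,\qquad F=\frac{e}{r^k}\,du\wedge dr,$$

$$f=1-\frac{2M}{\xi}+\frac{Q^2}{\xi^2}-H^2r^2,\qquad \xi=r^{k-1}. \tag{1}$$

Here $\mathring\gamma$ is the metric of the unit $k$-sphere, of area $\Omega_k$, and $e^2=k(k-1)Q^2/2$, $\Lambda=k(k+1)H^2/2$. The parameters are scaled so that extremality at $\Lambda=0$ means $M=|Q|$.

In Hubeny's experiment $M-Q$ is of order $\epsilon^2$, and the particle has charge $q$ of order $\epsilon$. Backreaction also enters at order $\epsilon^2$. For $\Lambda=0$ it gives the final parameters the bound [6, 7]

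$$M_f^2-Q_f^2\ge\big(\sqrt{M^2-Q^2}-q\big)^2+O(\epsilon^3).$$

We keep this scaling but take $\Lambda>0$. Fix $Q$ and $\Lambda$ for which there is an extremal mass $M_e$, so that $f$ has a double root $r_0$ and a simple cosmological root $r_c>r_0$. For $M<M_e$ there is no black hole horizon.

Choose any $r_0<r_1<r_2<r_c$. A *pulse* is a pair $(h_{ij},a_i)$ consisting of a symmetric trace-free tensor and a one-form on the sphere. They depend smoothly on $r$, vanish for $r\le r_1$, and are independent of $r$ for $r\ge r_2$. On the outgoing null cone $C_0=\{u=0\}$ we prescribe

$$\gamma=\mathring\gamma\,\exp(\epsilon h),\qquad F_{ri}=\epsilon\,\partial_ra_i, \tag{2}$$

where $r^2\gamma$ is the metric of the sections. For $r\le r_1$ we take the data of RNdS with mass $M$. Thus incoming gravitational and electromagnetic radiation crosses $C_0$ only between $r_1$ and $r_2$. We call the ingoing null hypersurface from $r=r_1$ the *front*. Before the front the spacetime is exactly RNdS, event horizon included.

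Following Gibbons and Hawking [20], we read the mass from the cosmological horizon. Each later outgoing cone $C_u$ contains a sphere $S_u$ near $r=r_c$ whose ingoing null expansion vanishes; it is constructed in Sec. III C. If its area is $\Omega_kr_u^k$, we set

$$m(u)=\tfrac12\left(r_u^{k-1}+Q^2r_u^{1-k}-H^2r_u^{k+1}\right). \tag{3}$$

This equals $M$ in any RNdS spacetime near the extremal one, on either side of extremality. The charge through $S_u$ is always $Q$, because there is no charged matter. The experiment *overcharges* the hole if

$$m(u)<M_e .$$

Equivalently, $S_u$ is then larger than the cosmological horizon of every RNdS black hole of charge $Q$. Capture, the delicate point for particles, is automatic here, since the charge never leaves the hole.

## III. Overcharging in $D$ dimensions

**Theorem.** *Fix an extremal RNdS black hole with $\Lambda>0$ and $r_c>r_0$. Suppose that $D\ge7$, or that $D=6$ and*

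$$\frac{41-4\sqrt{10}}{18}<\Lambda r_0^2<\frac{41+4\sqrt{10}}{18}. \tag{4}$$

*There is a proper linear subspace $\mathcal N$ of the space of pulses with the following property. For every pulse outside $\mathcal N$ and every $B>0$, there are $u_1>0$ and $\epsilon_0>0$ such that, whenever*

$$0<\epsilon<\epsilon_0,\qquad M_e\le M\le M_e+B\epsilon^2,$$

*the data (2) have a smooth Einstein–Maxwell development containing $S_u$ for $0\le u\le u_1$, the mass $m(u)$ is non-increasing there, and*

$$m(u_1)<M_e-B\epsilon^2. \tag{5}$$

For $D\ge7$ this covers the whole extremal branch, $0<\Lambda r_0^2<(D-3)^2/2$.

The proof has two parts. We first derive a mass-loss law for the nonlinear solution. We then show that the energy it predicts to be radiated is unbounded, whereas the energy supplied by the pulse is fixed.

### A. Extremal de Sitter black holes in $D$ dimensions

From now on $r_0=1$, and $f$ refers to the extremal hole. Put $s=kQ^2$. The conditions $f(1)=f'(1)=0$ give

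$$(k+1)M_e=1+s,\qquad \Lambda=\tfrac12(k-1)(k-s),$$

$$\Big(\frac f{r^2}\Big)'=-\frac2{r^3}\Big(1-\frac1\xi\Big)\Big(1-\frac s\xi\Big). \tag{6}$$

The holes in question are therefore those with $1<s<k$. Evaluating (6) at $r_c$, where $\xi>s$, shows that the surface gravity $\kappa=-f'(r_c)/2$ satisfies

$$0<\kappa r_c<1. \tag{7}$$

The function $\xi^2f=\xi^2-2M_e\xi+Q^2-H^2\xi^{2k/(k-1)}$ has negative third derivative in $\xi$. Taylor's theorem and (6) then give, for $\xi\ge1$,

$$(k-1)^2\xi^2f\le K(\xi-1)^2,\qquad K=(k-1)(s-1). \tag{8}$$

### B. Einstein–Maxwell equations for an infalling pulse

We use the standard well-posedness of the characteristic initial value problem [21]. The data (2) are free: the remaining fields on $C_0$ follow from ordinary differential equations in $r$. Together with the RNdS data on an ingoing null hypersurface before the front, they determine a unique smooth solution, up to gauge.

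We need this solution on a prescribed region. Fix $u_1$ and $r_b>r_c$. The part of $\{0\le u\le u_1,\ r\le r_b\}$ on or after the front is a compact subset of the background domain of dependence. Rendall's method converts the characteristic problem into an ordinary Cauchy problem for a quasilinear wave system. That problem has zero data and a smooth source which vanishes at $(\epsilon,M)=(0,M_e)$. By Cauchy stability, the solution exists on this whole region for $(\epsilon,M)$ near $(0,M_e)$, and it depends smoothly on these parameters.

By compactness, the outgoing cones that continue those of the RNdS region have positive expansion and no caustics for such parameters. We may therefore use Bondi coordinates,

$$g=-\frac Vre^{2\beta}du^2-2e^{2\beta}du\,dr+r^2\gamma_{ij}(dx^i-U^idu)(dx^j-U^jdu),$$

with $\det\gamma=\det\mathring\gamma$.

Now differentiate in $\epsilon$ at $(0,M_e)$. Write $h_{ij}$ for the variation of $\gamma_{ij}$, and $E$ for the electric field normal to the spheres. The $rr$ equation makes $\partial_r\beta$ quadratic in the perturbation, so $\delta\beta=0$. The $ri$ and trace-free $ij$ components of the Einstein tensor in Bondi gauge [22] give

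$$\partial_r(r^{k+2}\partial_rU_i)+r^kD^j\partial_rh_{ij}=-4eF_{ri},$$

$$r^k\partial_r\partial_uh_{ij}+\partial_r\!\left[r^k\big(\partial_uh_{ij}-f\partial_rh_{ij}+2D_{\langle i}U_{j\rangle}\big)\right]+2r^{k-2}\delta R_{\langle ij\rangle}=0. \tag{9}$$

Here $D_i$ is the derivative of $\mathring\gamma$, angle brackets denote the symmetric trace-free part, and $R_{\langle ij\rangle}$ is the trace-free Ricci tensor of $\gamma$. Maxwell's equations give

$$\begin{aligned}
&\partial_r(r^k\delta E)+r^{k-2}D^iF_{ri}=0,\\
&\partial_u(r^k\delta E)+r^{k-2}D^i(fF_{ri}-F_{ui})+eD^iU_i=0,\\
&\partial_uF_{ri}-\partial_rF_{ui}+D_i\delta E=0 .
\end{aligned} \tag{10}$$

### C. Overcharging condition

On a section $r=\rho(x)$ of $C_u$, let $L=\partial_r$, and let $N$ be the other null normal, normalized by $N(u)=1$. In the background the expansions are

$$\theta_L=\frac k\rho,\qquad \theta_N=-\frac{kf(\rho)}{2\rho}+\frac{\Delta\rho}{\rho^2}+O(|D\rho|^2).$$

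The linearization of $\theta_N$ at $\rho=r_c$ is

$$\mathcal L=r_c^{-2}(\Delta+k\kappa r_c).$$

The first two eigenvalues of $-\Delta$ are $0$ and $k$, so $\mathcal L$ is invertible by (7). The implicit function theorem gives a unique sphere $S_u$ near $r=r_c$ with $\theta_N=0$, depending smoothly on $(u,\epsilon,M)$.

Let $\sigma$ be the shear of $N$ on $S_u$, and let $F_N$ be the restriction of $F(N,\cdot)$ to $S_u$. Both vanish at $\epsilon=0$. Write $\sigma_1$ and $F_1$ for their $\epsilon$-derivatives at $(0,M_e)$, which are linear in the pulse, and define

$$\mathcal E(u)=\frac1{k\Omega_k}\int_0^udu'\int_{r=r_c}\big(|\sigma_1|^2+2|F_1|^2\big)\,dA. \tag{11}$$

This function is defined for all $u\ge0$ and does not depend on $u_1$.

**Lemma 1.** *Fix a pulse, $u_1$ and $B$. For small $\epsilon$ and $|M-M_e|\le B\epsilon^2$, the mass is non-increasing on $[0,u_1]$, and*

$$m(u)=M+\epsilon^2\,[E_0-\mathcal E(u)]+O(\epsilon^3), \tag{12}$$

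*where $E_0$ depends only on the pulse and the extremal background.*

*Proof.* We use the variation formula for marginal surfaces [23]. The normal vector that carries $S_u$ to the next sphere has the form $N+vL$. Since $\theta_N$ remains zero, Raychaudhuri's equation gives

$$\mathcal L_uv=\mathcal F,\qquad \mathcal F=|\sigma|^2+2|F_N|^2, \tag{13}$$

where $\mathcal L_u$ is the linearization of $\theta_N$ along $C_u$ at $S_u$. The area $\mathcal A$ of $S_u$ therefore obeys

$$\frac{d\mathcal A}{du}=\int\theta_Lv\,dA=\int\mathcal F\;(\mathcal L_u^*)^{-1}\theta_L\,dA .$$

In the background $\mathcal L^{-1}\theta_L=1/\kappa$, and (3) gives $dm/d\mathcal A=-\kappa/(k\Omega_k)$. Hence

$$\frac{dm}{du}=-\frac1{k\Omega_k}\int_{S_u}\big(1+O(\epsilon)\big)\,\mathcal F\,dA\le0. \tag{14}$$

It remains to find $m(0)$. A trace-free tensor and a one-form on the sphere have no rotationally invariant part. The constraint equations on $C_0$ then force the spherically symmetric part of the first-order perturbation to vanish, for every $M$. So the area of $S_0$ has no first-order variation, and smoothness gives $m(0)=M+\epsilon^2E_0+O(\epsilon^3)$. Integrating (14) proves (12). ∎

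The hole will thus be overcharged once $\mathcal E(u)$ exceeds $E_0+B$ by a fixed margin.

### D. Quadrupole perturbations

Let $Y$ be a quadrupole scalar harmonic, so that $\Delta Y=-\ell Y$, and set

$$\ell=2(k+1),\qquad \mu=\ell-k,\qquad c=\frac{(k-1)\mu}k,\qquad \nu=\frac{2e^2}{c}=\frac{ks}\mu .$$

The tensor $Y_{ij}=D_{\langle i}D_{j\rangle}Y$ satisfies $D^jY_{ij}=-cD_iY$. Write the $Y$-component of the first-order solution as

$$h_{ij}=bY_{ij},\qquad U_i=\tfrac12\omega D_iY,\qquad \delta E/E=\tfrac12\ell yY .$$

Up to a diffeomorphism, $bY_{ij}$ is the conformal perturbation $(\ell b/k)Y\mathring\gamma_{ij}$. Hence $\delta R_{\langle ij\rangle}=-(k-2)\ell bY_{ij}/(2k)$.

Let primes and dots denote $\partial_r$ and $\partial_u$, and put

$$\Box X=(fX')'-2\dot X',\qquad \mathcal DX=fX'-\dot X .$$

The first two equations of (10) give

$$F_{ri}=\tfrac e2r^{2-k}y'D_iY,\qquad F_{ui}=\tfrac e2r^{2-k}(\mathcal Dy+\omega)D_iY .$$

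Define $p$ by (15a) below. The remaining equations in (9) and (10) become

$$\omega'=2c\,p\,r^{-k-2}, \tag{15a}$$

$$p'=r^kb'-\nu r^{2-k}y', \tag{15b}$$

$$\Box b+\frac kr\mathcal Db=\omega'+\frac kr\omega-\frac{(k-2)\ell}{kr^2}\,b, \tag{15c}$$

$$\Box y-\frac{k-2}r\mathcal Dy=-\omega'+\frac{k-2}r\omega+\frac\ell{r^2}\,y. \tag{15d}$$

All four functions vanish before the front.

Such a solution is determined by $b$ and $y$ on $C_0$. To see this, multiply (15c) by $r^{k/2}$ and (15d) by $r^{1-k/2}$, integrate in $r$, and eliminate $p$ and $\omega$. After integrations by parts, $(2\partial_u-f\partial_r)(b,y)$ is expressed through $(b,y)$ and their radial integrals, with smooth coefficients. Gronwall's inequality along ingoing rays gives uniqueness.

The reduction to master equations is due to Kodama and Ishibashi [15]. We derive the branch we need directly in Bondi gauge. Let $A$ be the positive root of

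$$\mu A^2-k(1+s)A-ks=0, \tag{16}$$

and define

$$w=\frac A{\xi+A},\qquad W=r^kw^2,\qquad \Pi=\xi+\frac{k(1+s)}\mu-\frac\nu\xi .$$

We shall use four identities:

$$w'=-\frac{(k-1)w(1-w)}r,\qquad r^2w'=-\frac{k-1}AW,$$

$$w(1-w)\Pi=w\xi-(1-w)\frac\nu\xi,\qquad \Big(\frac f{r^2}\Big)'+\frac{2\ell}{kr^3}=\frac{2\mu\Pi}{kr^{k+2}}. \tag{17}$$

The first two follow from the definition of $w$. The third holds because (16) gives $\xi\Pi=(\xi+A)(\xi-\nu/A)$. The fourth follows from (6).

**Lemma 2.** *Let $\phi$ vanish before the front and solve*

$$\Box\phi+\frac{W'}W\mathcal D\phi=P\phi,\qquad P=\frac\ell{r^2}\Big(1-\frac{2(k-1)}kw\Big). \tag{18}$$

*Put $T=\mathcal D\phi+\ell\phi/(kr)$. Define $\alpha$ and $b$ by integrating*

$$\alpha'=r^2w'\phi',\qquad b'=w\phi'-\frac\alpha{r^2}$$

*from the unperturbed region, and set*

$$y=\phi-b,\qquad p=-\frac{\alpha\Pi}{k-1},\qquad \omega=\mathcal Db+\frac{\ell b}{kr}-wT .$$

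*Then $(b,y,p,\omega)$ solves (15).*

*Proof.* Since $W'/W=[2-k+2(k-1)w]/r$, equation (18) is equivalent to

$$\frac{(WT)'}W=\dot\phi'+\frac{\ell(r\phi)'}{kr^2}. \tag{19}$$

*Equation (15b).* Its right side is

$$r\Big[w\xi-(1-w)\frac\nu\xi\Big]\phi'-\frac\alpha r\Big(\xi+\frac\nu\xi\Big).$$

This equals $p'$, by (17) and $\Pi'=(k-1)(\xi+\nu/\xi)/r$.

*The sum of (15c) and (15d).* It reads

$$\Box\phi-\frac{k-2}r\mathcal D\phi-\frac{\ell\phi}{r^2}=\frac{2(k-1)}r\Big(\omega-\mathcal Db-\frac{\ell b}{kr}\Big).$$

The last bracket is $-wT$, so this is (18).

*Equation (15c).* After inserting $\omega$, it becomes $Z=0$, where

$$Z=r^2\Big[\dot b'-(wT)'-\frac{kwT}r\Big]+\frac\ell k(rb)'.$$

Using (19),

$$Z=-\dot\alpha+r^2w'T+\frac\ell k\big[(rb)'-w(r\phi)'\big].$$

The definitions of $\alpha$ and $b$ give $(rb)''=w(r\phi)''$. Since $r^2w'$ is a constant multiple of $W$,

$$Z'=r^2w'\Big[\frac{(WT)'}W-\dot\phi'-\frac{\ell(r\phi)'}{kr^2}\Big]=0 .$$

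As $Z$ vanishes before the front, it vanishes everywhere.

*Equation (15a).* Differentiate $\omega$ and use $Z=0$ to eliminate $\dot b'$:

$$\omega'=(fb')'+\frac{2\ell b'}{kr}-2(wT)'-\frac{kwT}r .$$

By (19), the last two terms add up to $-w[(f\phi')'+2\ell\phi'/(kr)]$. Also $(fb')'=w(f\phi')'-\alpha(f/r^2)'$. Therefore

$$\omega'=-\alpha\Big[\Big(\frac f{r^2}\Big)'+\frac{2\ell}{kr^3}\Big]=\frac{2cp}{r^{k+2}},$$

by (17). ∎

Suppose that $\phi_0=\phi|_{C_0}$ is supported in $(r_1,r_2)$ and satisfies

$$\int W\phi_0'\,dr=0. \tag{20}$$

Then $\alpha$, $b'$ and $y'$ vanish on $C_0$ outside $(r_1,r_2)$, so $\phi_0$ defines a pulse. By uniqueness, Lemma 2 gives the $Y$-component of the $\epsilon$-derivative of the nonlinear solution for that pulse.

### E. Overcharging extremal black holes

With $\Phi=\sqrt W\phi$, equation (18) becomes

$$\Box\Phi=\mathcal U\Phi,\qquad \mathcal U=P+\frac{\big(f(\sqrt W)'\big)'}{\sqrt W}, \tag{21}$$

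where $\mathcal U$ is smooth for $r>0$. The coordinate $x=\int dr/f$ maps $(1,r_c)$ onto the real line. The next lemma is the instability seen in [16, 17]. We include a proof because the theorem depends on it.

**Lemma 3.** *Under the hypotheses of the theorem, $-\partial_x^2+f\mathcal U$ has a negative eigenvalue $-\Gamma^2$ on $L^2(\mathbb R)$.*

*Proof.* The potential is bounded and tends to zero at both ends. It is therefore enough to find a compactly supported function on which the quadratic form

$$\int(\Phi_x^2+f\mathcal U\Phi^2)\,dx=\int_1^{r_c}W(f\phi'^2+P\phi^2)\,dr \tag{22}$$

is negative. Take

$$\phi=z^{-n},\qquad z=\frac{\xi-1}{1+A},\qquad 0<n<\tfrac12 .$$

Cutting this off at $r-1\sim\delta$ changes the right side of (22) by $O(\delta^{1-2n})$. Cutting it off near $r_c$, linearly over a distant $x$-interval of length $X$, changes it by an amount that tends to zero as $X\to\infty$. We may thus use the uncut function.

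Put $w_0=w(1)$ and $\zeta=(k-1)w_0/k$, so that $w=w_0/(1+z)$. By (8), the right side of (22) is at most a positive constant times

$$\int_0^{z_c}\Big[Kn^2+\ell-\frac{2\ell\zeta}{1+z}\Big]\frac{z^{-2n}\,dz}{(1+z)^2},$$

where $z_c=z(r_c)$. The bracket increases with $z$, so this integral is negative whenever the integral over $(0,\infty)$ is. The latter equals the beta function $\mathrm B(1-2n,1+2n)$ times

$$q(n)=Kn^2-2\ell\zeta n+\ell(1-\zeta). \tag{23}$$

We need $q(n)<0$ for some $n\in(0,\frac12)$.

As $s$ increases from $1$ to $k$, equation (16) shows that $w_0$ increases from $w_-=\sqrt{k/\ell}$ to $w_+=k/(k+1)$, and that

$$K=\frac{(k-1)(\ell w_0^2-k)}{k(1-w_0)}=\frac{k-1}k\Big[\frac\mu{1-w_0}-\ell(1+w_0)\Big]. \tag{24}$$

It follows that

$$\ell\zeta^2-K(1-\zeta)=\frac{(k-1)\,[k^2-k(k-1)w_0-\ell w_0^2]}{k^2(1-w_0)}. \tag{25}$$

The last bracket decreases with $w_0$ and vanishes at $w_+$. Hence, for $w_-<w_0<w_+$, the minimum of $q$ is negative. It is attained at $n_*=\ell\zeta/K>0$. If $n_*<\frac12$, we are done.

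Suppose that $k\ge5$ and $n_*\ge\frac12$. At $w_+$ we have $n_*=2/(k-1)\le\frac12$, so $n_*=\frac12$ at some $w_1\in[w_0,w_+]$. Consider

$$q(\tfrac12)=\tfrac14K+\ell(1-2\zeta)$$

as a function of $w_0$. It has three properties:

- It is convex, by (24).
- It is negative at $w_-$, where $K=0$ and $2\zeta>1$ is equivalent to $k^2-5k+2>0$.
- It is non-positive at $w_1$, and negative there unless $w_1=w_+$, by (25).

So $q(\frac12)<0$ at the given $w_0$, and $q(n)<0$ for $n$ slightly below $\frac12$.

For $k=4$, the condition $q(\frac12)<0$ reads $135w_0^2-200w_0+74<0$. By (24) this is $|27s-67|<4\sqrt{10}$, which is (4). ∎

The condition $q(\frac12)<0$ is the Breitenlohner–Freedman criterion of [17]. The case $n_*<\frac12$ covers the holes that this criterion misses.

**Lemma 4.** *Under the same hypotheses, there is a pulse for which $\mathcal E(u)\to\infty$.*

*Proof.* The proof has three steps.

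*Step 1: the flux controls $\phi$ on the cosmological horizon.* For a perturbed sphere with intrinsic scalar curvature $R$, let $\mathcal G$ be the $Y$-component of

$$\frac2\ell\frac{\delta E}E+\frac{k^2}{\mu\ell}\frac{\delta R}R .$$

On a sphere of constant $u$ and $r$ we have $\delta R/R=\mu\ell bY/k^2$, so $\mathcal G=y+b=\phi$. A displacement $\delta r=\varrho\,rY$ along $C_u$ changes $\delta E/E$ by $-k\varrho Y$ and $\delta R/R$ by $2\mu\varrho Y/k$. It therefore leaves $\mathcal G$ unchanged, and $\mathcal G=\phi(u,r_c)$ on $S_u$.

By (13), $v=O(\epsilon^2)$. To first order, then, the spheres $S_u$ are carried along $N$ without expansion. So $\partial_u\delta R$ is a constant multiple of $D^iD^j\sigma_{1\,ij}$. By Maxwell's equations, $\partial_u\delta E$ is a constant multiple of $D^iF_{1\,i}$. Integrating by parts against $Y$ gives

$$\dot\phi(u,r_c)^2\le C\,\dot{\mathcal E}(u). \tag{26}$$

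*Step 2: finite flux forces a linear condition on the data.* Integrated in $r$, equation (21) is

$$(2\partial_u-f\partial_r)\Phi=-\int_1^r\mathcal U\Phi\,dr' .$$

Iteration gives a smooth solution for all $u\ge0$, vanishing before the front, with $\sup_{r\le r_c}|\Phi|\le Ce^{Cu}$. Write $\Phi_c(u)=\Phi(u,r_c)$.

For $\operatorname{Re}\eta>0$, define $\psi_\eta$ by

$$\psi_\eta(x)=1+\int_{-\infty}^x\frac{1-e^{-2\eta(x-x')}}{2\eta}\,(f\mathcal U\psi_\eta)(x')\,dx' .$$

Since $\int|f\mathcal U|\,dx=\int|\mathcal U|\,dr<\infty$, the iteration converges to a bounded function that is analytic in $\eta$. Its $x$-derivative is integrable and tends to zero, and $\psi_\eta$ has an analytic limit $J(\eta)$ as $x\to+\infty$. It satisfies

$$(f\psi_\eta')'+2\eta\psi_\eta'=\mathcal U\psi_\eta. \tag{27}$$

The eigenfunction of Lemma 3 is a multiple of $e^{\Gamma x}\psi_\Gamma$, and so $J(\Gamma)=0$.

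Let

$$I_\eta(u)=\int_1^{r_c}\psi_\eta\Phi'\,dr=J(\eta)\Phi_c-\int_1^{r_c}\psi_\eta'\Phi\,dr .$$

Use (21) and (27) and integrate by parts. The boundary terms containing $f$ vanish at $r_c$, which leaves

$$\dot I_\eta=\eta I_\eta-\eta J(\eta)\Phi_c .$$

Since $I_\eta=O(e^{Cu})$, for $\operatorname{Re}\eta>C$ we obtain

$$I_\eta(0)=\eta J(\eta)\int_0^\infty e^{-\eta u}\,\Phi_c(u)\,du. \tag{28}$$

If $\mathcal E$ is bounded, (26) gives $\Phi_c=O(1+\sqrt u)$. Both sides of (28) are then analytic for $\operatorname{Re}\eta>0$, so the identity holds at $\eta=\Gamma$. Thus bounded $\mathcal E$ implies

$$\int\psi_\Gamma'\sqrt W\,\phi_0\,dr=0. \tag{29}$$

*Step 3: some pulse violates (29).* Suppose that every smooth $\phi_0$ supported in $(r_1,r_2)$ and satisfying (20) also satisfies (29). Then $\psi_\Gamma'\sqrt W$ is a multiple of $W'$ on that interval, so $\psi_\Gamma=c_1+c_2\sqrt W$ there. Equation (27) becomes

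$$c_2\big[2\Gamma(\sqrt W)'-P\sqrt W\big]=c_1\,\mathcal U .$$

Both sides are analytic for $r>0$, so this holds for all $r>0$. As $r\to0$, the bracket is asymptotic to a nonzero multiple of $r^{k/2-2}$, while

$$\mathcal U\sim\tfrac k2\big(1-\tfrac{3k}2\big)Q^2r^{-2k}.$$

Hence $c_1=c_2=0$. This is impossible, since $\psi_\Gamma$ is a nonzero solution of (27). ∎

Now define

$$\mathcal N=\{\text{pulses for which }\mathcal E\text{ is bounded}\}.$$

By (11), $\sqrt{\mathcal E(u)}$ is a seminorm of the pulse for each $u$, so $\mathcal N$ is a linear subspace. By Lemma 4 it is proper.

Take a pulse outside $\mathcal N$ and let $M=M_e$. Choose $u_1$ with $\mathcal E(u_1)>E_0+1$. Then (12) gives $m(u_1)<M_e$ for all sufficiently small $\epsilon>0$. An extremal hole is therefore overcharged by arbitrarily weak pulses.

### F. Overcharging in the nearly extremal case

Given a pulse outside $\mathcal N$ and $B>0$, choose $u_1$ so that

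$$\mathcal E(u_1)\ge E_0+2B+1 .$$

This choice involves only the linearized solution, so it is made before $\epsilon$. For small $\epsilon$ and $M_e\le M\le M_e+B\epsilon^2$, the nonlinear solution exists up to $C_{u_1}$ by Sec. III B. By Lemma 1 its mass is non-increasing, and

$$m(u_1)\le M_e-(B+1)\epsilon^2+O(\epsilon^3)<M_e-B\epsilon^2 .$$

This completes the proof of the theorem. ∎

If we take $M=M_e+B\epsilon^2$ with $B>|E_0|$, then $m(0)>M_e$. Both the black hole and the whole initial configuration, pulse included, then start out subextremal. Since $B$ is arbitrary, the pulse energy $E_0\epsilon^2$ can be as small a fraction of the initial distance from extremality as we like.

There is no analogue of Hubeny's narrow window. If a pulse fails, adding any nonzero multiple of the pulse of Lemma 4 makes it succeed.

## IV. Summary and Conclusion

We have shown that extremal and nearly extremal RNdS black holes can be overcharged in the full Einstein–Maxwell theory. This holds for every $D\ge7$ and every $\Lambda>0$ on the extremal branch, and in the range (4) for $D=6$. The pulse acts only as a trigger. The hole responds by radiating more energy through the cosmological horizon than it received, while its charge stays fixed.

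The assumption $\Lambda>0$ enters sharply. At $\Lambda=0$, equation (25) vanishes, and $\phi=(\xi-1)^{-2/(k-1)}$ is an exact static solution of (18). This is the profile of the quadrupole term, relative to the monopole, that appears when an extremal hole is split into two nearby Majumdar–Papapetrou centres. Heuristically, the splitting costs no energy in flat space, and any cosmological repulsion makes it favourable. For $D=4,5$ the unstable mode is absent [15], and our argument gives nothing. In contrast with the trend found for test particles [4], it is therefore the higher dimensions that permit overcharging.

The theorem is consistent with the earlier no-go results. Gravitational perturbations are not test fields in the sense of [11]. The arguments of [6–9, 12] assume relaxation within the stationary family, which fails here. The geometry near the black hole does not become superextremal RNdS, so [13] does not apply.

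We have not shown that a naked singularity forms. What we can say about later times follows from (14). Its sign depends only on $(\mathcal L_u^*)^{-1}\theta_L>0$ and $dm/d\mathcal A<0$, which hold as long as the geometry near $S_u$ stays close to the background. During that time the mass cannot rise back to $M_e$, so the solution cannot settle to an RNdS black hole. The end state might be a nonspherical black hole, as the large-$D$ evolution suggests [18], or the horizon might break apart.

It would also be interesting to trigger the process with a single small body, as in [4]. A body raises the mass above extremality at first order unless its energy is tuned. One would then need to control the nonlinear solution for a time of order $\log(1/\epsilon)$, which is beyond the fixed-time argument given here.
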